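\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Thresholds and Exponents of Anisotropic Long-Range Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $O(N)$ spin systems with ferromagnetic power law couplings whose decay depends on the direction. Close to the short-range critical point we derive and solve the leading renormalization group flow for arbitrary angular dependence and any number of decay exponents. The result is a generalization of Sak's criterion which contains a single universal constant $\lambda$. It decides when the critical point is anisotropic and gives the exact slopes of the phase boundaries. We find $\lambda=7\Gamma(1/4)^4/(72\pi^2)$ for the Ising model in two dimensions and $\lambda=1.154(3)$ in three, and we compute $\lambda$ at order $1/N$ for $2<d<4$. For the quantum Ising model in two space dimensions this yields $z=1-0.559(1)(\sigma^*-\sigma)+\dots$. Near four dimensions we determine the entire phase diagram and the exponents to third order. At this order the effective dimension relation fails, and it is replaced by an equivalence with the isotropic model at the harmonic mean of the exponents.
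\end{abstract}

\maketitle

\section{Introduction}

Many systems with long-range (LR) interactions do not treat all directions alike. A quantum magnet with power law couplings, such as a crystal of trapped ions, maps onto a classical model which is LR in space and short-range (SR) in imaginary time \cite{RMP}. A magnet coupled to local heat baths is LR in time and SR in space \cite{Pankov}. With both ingredients, two different power laws act in two complementary subspaces.

For isotropic couplings $r^{-d-\sigma}$ the transition is mean-field when $\sigma<d/2$. Above this value the exponents vary continuously \cite{FMN}, until SR behavior sets in at $\sigma^*=2-\eta_{\SR}$ \cite{Sak,HN}. Behan, Rastelli, Rychkov and Zan showed that the vicinity of $\sigma^*$ is weakly coupled in conformal perturbation theory \cite{BRRZ}, and this expansion has lately been carried to higher order \cite{Zheng}. Some simulations have instead been read as giving $\sigma^*=2$ \cite{Xiao}.

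The anisotropic problem was formulated by Defenu, Trombettoni and Ruffo \cite{DTR}, with an exponent $\sigma_1$ in $d_1$ directions and $\sigma_2$ in the other $d_2$. From a truncated functional renormalization group (RG) they found that two curves $\sigma_1^*(\sigma_2)$ and $\sigma_2^*(\sigma_1)$ divide the parameter plane into four regions. They estimated these curves numerically and obtained the correlation length exponents from an approximate effective dimension relation.

The controlled results we know of concern models with only one LR subspace, mostly quantum ones \cite{Dutta,Maghrebi,DTR17}. The dynamic exponent $z$ is known to second order in the distance from the mean-field line \cite{Maghrebi,BGL}, and a double expansion near four space-time dimensions has reached second order for $z$ and first order for $\nu$ \cite{Li}. The closest work to ours is that of Rong \cite{Rong}, who treated the quantum Ising chain near $\sigma^*=7/4$. He showed that the stress tensor makes the velocity run, a mechanism also found in disordered systems \cite{AN}, and obtained $z=1-0.719909(1)(\sigma^*-\sigma)+\dots$ by numerical integration. He also noticed that his integral coincides with the isotropic one.

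The aim of this paper is to determine the phase diagram in a controlled way for general dimensions and couplings. We show that the coincidence just mentioned follows from rotation invariance and holds in any $d$. Near the SR point every ferromagnetic geometry then reduces to one flow equation, which we solve. The outcome is Eq.~\eqref{main}, of which the criterion of Sak and the result of Rong are special cases. We then use the same symmetry near $d=4$ to obtain all four regions to third order, Eqs.~\eqref{etaloc} and \eqref{gamma3}.

\section{The model}

We consider $N$-component unit spins on a $d$-dimensional lattice, with energy $-\frac12\sum J(x-x')\,\vec S_x\cdot\vec S_{x'}$. At large distance the coupling is a finite sum of ferromagnetic tails,
\begin{equation}\label{tails}
J(x)\,d^dx\simeq\sum_a\Omega_a(dn)\,\frac{dr}{r^{1+\sigma_a}},\qquad x=rn .
\end{equation}
Each $\Omega_a$ is an even positive measure on the unit sphere, and we call $V_a$ the subspace spanned by its support. The model of Ref.~\cite{DTR} has two tails, uniform on the spheres of $\mathbb R^{d_1}$ and $\mathbb R^{d_2}$. We refer to it as the two-block model.

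For $j=1,\dots,d$, let $\sigma_{(j)}$ be the smallest $\sigma$ such that the $V_a$ with $\sigma_a\le\sigma$ span at least $j$ dimensions. We put $\sigma_{(j)}=\infty$ if there is no such value. We choose an orthonormal basis $e_j$ in which the $V_a$ with $\sigma_a\le\sigma$ span the same space as the $e_j$ with $\sigma_{(j)}\le\sigma$. In the two-block model with $\sigma_1\le\sigma_2$, the list $\sigma_{(j)}$ is $\sigma_1$ repeated $d_1$ times followed by $\sigma_2$ repeated $d_2$ times.

\section{Effective field theory}

Near the SR critical point the action is
\begin{equation}\label{action}
S=S_{\SR}-\frac12\sum_a\int d^dx\,\Omega_a(dn)\frac{dr}{r^{1+\sigma_a}}\,\phi(x)\cdot\phi(x+rn).
\end{equation}
The coordinates are such that $S_{\SR}$ is rotation invariant. The spin field $\phi$ is unit normalized and has dimension $\Delta=(d-\sigma^*)/2$. The energy operator $\E$ has dimension $d-1/\nu_{\SR}$.

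Our derivations belong to perturbative RG and use its usual premises.
(i) Counterterms are local, so a tail changes only through the rescaling of fields and coordinates \cite{Sak,HN,BRRZ}. Reference \cite{Li} departs from this by renormalizing the non analytic term.
(ii) The SR point is conformal, $\phi$ and $\E$ are not degenerate with other operators of the same symmetry, and the stress tensor is the only marginal singlet up to total derivatives.
(iii) The universality class does not depend on the positive amplitudes of the tails, which we may take small.

The isotropic problem has $\Omega(dn)=g^2dn$, with $dn$ the solid angle of total measure $S_d$. Its anomalous dimensions at lowest order are \cite{BRRZ}
\begin{equation}\label{iso}
\gamma_\phi=\beta g^2,\qquad \gamma_\E=2c_\E\,\beta g^2 ,
\end{equation}
and its fixed point lies at $2\beta g^2=\sigma^*-\sigma$. The constant $\beta$, called $\beta_3$ in Ref.~\cite{BRRZ}, is positive in the cases evaluated below, and we assume $\beta>0$.

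\section{Dimensional analysis}

Let the critical inverse propagator scale as $|q|^{s_j}$ along $e_j$. The susceptibility obeys $\chi\sim\xi_j^{s_j}$ in every direction, so that
\begin{equation}\label{nuj}
\nu_j=\gamma/s_j .
\end{equation}
For two blocks the anisotropy index is $\theta=\nu_2/\nu_1=s_1/s_2$. For a quantum model with space as the first block, $z=\theta$.

If the tail of a block survives at the fixed point, premise (i) gives $s_j=\sigma_j$. Otherwise $s_j=2-\eta_{\loc}$, where the local anomalous dimension $\eta_{\loc}$ depends on the tails in the other directions. The phase diagram is known once $\eta_{\loc}$ is known.

We define the harmonic mean $\bar s$ and the quantity $w$ by
\begin{equation}\label{mean}
\frac d{\bar s}=\sum_{j=1}^d\frac1{s_j},\qquad w=4-\frac{2d}{\bar s}.
\end{equation}
In units where the inverse propagator has dimension two, $w$ is the dimension of the quartic coupling. Mean-field theory applies for $w<0$.

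\section{RG flow near the short-range point}

We now take $\delta_a=\sigma^*-\sigma_a$ small and introduce the rescaled measures $y_a(dn)=2\beta\,\Omega_a(dn)/S_d$. Their second moment and total mass are
\begin{equation}
Y=\sum_a\int y_a(dn)\,nn^T,\qquad y=\tr Y .
\end{equation}

\subsection{The flow equation}

The first order correction generated by Eq.~\eqref{action} is linear in $\Omega_a$. It can therefore be computed for one direction $n$ at a time, with a rotation invariant cutoff. Two kinds of logarithmic divergence occur.

In the first, the pair of fields approaches an external $\phi$ or $\E$. The divergence is a local operator with the same dimension and internal symmetry, with any tensor indices contracted with $n$. By premise (ii) it is the external operator itself. Its coefficient is then a rotation invariant function of the unit vector $n$, hence a constant. This constant equals its average over $n$, which is the isotropic value \eqref{iso}. For any geometry we thus have
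\begin{equation}\label{scalars}
2\gamma_\phi=y,\qquad\gamma_\E=c_\E\,y .
\end{equation}

In the second, the pair collapses in the bulk. Power divergences shift the critical temperature, and the logarithm comes from the stress tensor. The Ward identity fixes its coefficient \cite{OP}:
\begin{equation}\label{ope}
\phi(x+rn)\cdot\phi(x)\supset-\frac{\Delta S_d}{c}\,r^{\sigma^*}n^\mu n^\nu T_{\mu\nu}(x).
\end{equation}
Here $c$ is the central charge $C_T$ divided by that of $N$ free scalars, and $\partial^\mu T_{\mu\nu}(x)\phi(0)=-\delta(x)\partial_\nu\phi(0)$. Integrating $r$ over a shell of logarithmic width $dl$ adds $dl\int\alpha^{\mu\nu}T_{\mu\nu}$ to the action, with
\begin{equation}
\alpha=\frac{\Delta S_d^2}{4\beta c}\Big(Y-\frac yd\,\mathbf 1\Big).
\end{equation}
This term is removed by the volume preserving map $x\to(1-\alpha\,dl)x$, which we perform together with the usual dilatation.

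Under these rescalings the weight of direction $n$ in tail $a$ changes at the rate $d-2(\Delta+\gamma_\phi)-\sigma_a(1+n\cdot\alpha n)$. To leading order this is $\delta_a-n\cdot Hn$, where
\begin{align}
H&=2\gamma_\phi\mathbf 1+\sigma^*\alpha=(1-\lambda)\,y\,\mathbf 1+\lambda d\,Y,\label{H}\\
\lambda&=\frac{\sigma^*\Delta S_d^2}{4d\,\beta c}>0 .\label{lambda}
\end{align}
The direction $n$ is also rotated by the map. Both effects are described by one matrix $R(l)$:
\begin{align}
\dot R&=-HR/\sigma^*,\qquad R(0)=\mathbf 1,\label{flow}\\
Y&=\sum_a e^{\delta_al}\!\int y_a^0(dn)\,|Rn|^{\sigma^*}\,n'n'^T,\quad n'=\frac{Rn}{|Rn|},\label{Yl}
\end{align}
where $y_a^0$ are the initial measures.

As a check, consider the isotropic fixed point $y=\delta$ and a small symmetric traceless deformation $R\propto\mathbf 1+E$. Equation \eqref{Yl} shifts $Y$ by $2\delta(d+\sigma^*)E/[d(d+2)]$. Thus $E$ decays at the rate
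\[
\frac{2\lambda(d+\sigma^*)\,\delta}{(d+2)\sigma^*}=\frac{2S_d^2\Delta(d-\Delta)}{c\,d(d+2)}\,g^2 .
\]
This is the anomalous dimension of $T_{\mu\nu}$ found in Ref.~\cite{BRRZ} by multiplet recombination.

\subsection{Solution of the flow}

Put $\delta_{(j)}=\sigma^*-\sigma_{(j)}$ and define the numbers $h_j$ by
\begin{equation}\label{h}
h_j=\max\{\delta_{(j)},(1-\lambda)\bar h\},\qquad \bar h=\frac1d\sum_jh_j .
\end{equation}
The solution exists and is unique, because $\bar h-d^{-1}\sum_j\max\{\delta_{(j)},(1-\lambda)\bar h\}$ increases in $\bar h$ with slope at least $\min(1,\lambda)$. Let $H_*$ be the diagonal matrix with entries $h_j$ in the basis $e_j$. We shall prove that every solution of Eqs.~\eqref{H}--\eqref{Yl} satisfies
\begin{equation}\label{claim}
R(l)=M(l)\,e^{-lH_*/\sigma^*},\qquad\ln\|M^{\pm1}\|=O(\sqrt l)
\end{equation}
as $l\to\infty$. The proof follows a distance on the space of metrics, an idea familiar from Kempf--Ness theory \cite{KN}.

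First, the flow stays weakly coupled. Since $d\tr Y^2\ge y^2$, we have $\tr(HY)\ge y^2$, and so
\[
\dot y\le\delta_{(1)}y-\tr(HY)\le\delta_{(1)}y-y^2 .
\]
Hence $y\le\max\{y(0),\delta_{(1)}\}$, and each term of Eq.~\eqref{Yl} is bounded. The support of $y_a^0$ spans $V_a$, so the norm of $R$ on $V_a$ is at most a constant times $e^{-\delta_al/\sigma^*}$. When $\delta_{(j)}$ is finite, $e_j$ is a fixed combination of vectors from the $V_a$ with $\delta_a\ge\delta_{(j)}$. Therefore
\begin{equation}\label{apriori}
|Re_j|\le K\,e^{-\delta_{(j)}l/\sigma^*}
\end{equation}
with $K$ independent of $l$.

Next, let $Y_*$ be diagonal with entries $y_j^*=[h_j-(1-\lambda)\bar h]/(\lambda d)$. These are nonnegative, and $y_j^*>0$ only if $h_j=\delta_{(j)}$. Their sum is $\bar h$, so $H_*$ and $Y_*$ are related as in Eq.~\eqref{H}. Define
\begin{gather*}
X=-\tfrac{\sigma^*}2\ln MM^T,\qquad X'=-\tfrac{\sigma^*}2\ln M^TM,\\
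Q=\frac1{2\lambda d}\Big[\tr X^2-\frac{1-\lambda}d(\tr X)^2\Big].
\end{gather*}
The bracket is at least $\min(1,\lambda)\tr X^2$. From $\dot M=-(HM-MH_*)/\sigma^*$ we get
\begin{align*}
\tfrac{d}{dl}\tr X^2&=2\tr(XH)-2\tr(X'H_*),\\
\tfrac{d}{dl}\tr X&=\tr H-\tr H_* .
\end{align*}
Using Eq.~\eqref{H} and $\tr X=\tr X'$, we obtain
\begin{equation}\label{Qdot}
\dot Q=\tr(XY)-\tr(X'Y_*).
\end{equation}

We bound both terms with Jensen's inequality, $n\cdot(\ln A)n\le\ln(n\cdot An)$, valid for a positive matrix $A$ and a unit vector $n$. For the second term it gives
\[
-\tr(X'Y_*)\le\sigma^*\sum_jy_j^*\ln|Me_j|\le\sigma^*\bar h\ln K ,
\]
where we used Eq.~\eqref{apriori} for the indices with $y_j^*>0$.

For the first term take a unit vector $n\in V_a$ and set $m=e^{-lH_*/\sigma^*}n$, so that $Rn=Mm$. The vector $n$ has components only along those $e_j$ with $h_j\ge\delta_{(j)}\ge\delta_a$. Hence $|m|^{\sigma^*}\le e^{-\delta_al}$. With $\tau=(|Mm|/|m|)^{\sigma^*}$, the weight in Eq.~\eqref{Yl} obeys $e^{\delta_al}|Rn|^{\sigma^*}\le\tau$. Jensen's inequality for $(MM^T)^{-1}$ gives
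\[
n'\cdot Xn'\le\sigma^*\ln|M^{-1}n'|=-\ln\tau .
\]
The integrand of $\tr(XY)$ is then at most $\max(0,-\tau\ln\tau)\le1/e$.

We conclude that $\dot Q$ is bounded above by a constant. Thus $\tr X^2=O(l)$, which is Eq.~\eqref{claim}.

\section{The phase diagram}

\subsection{General couplings}

Taking the determinant of Eq.~\eqref{claim} shows that the average of $y$ along the flow is $\bar h$. At RG time $l$ the susceptibility is therefore $e^{(\sigma^*-\bar h)l}$, and the length scale along $e_j$ is $e^{[1+(h_j-\bar h)/\sigma^*]l}$, up to subexponential factors. It follows that $s_j=\sigma^*-h_j$ to first order, and Eq.~\eqref{h} becomes
\begin{equation}\label{main}
\boxed{\,s_j=\min\big\{\sigma_{(j)},\ \sigma^*+(\lambda-1)(\sigma^*-\bar s)\big\}\,}
\end{equation}
with corrections of order $\delta^2$. At this order the harmonic and arithmetic means agree. Equation \eqref{scalars} gives
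\begin{equation}\label{gamma1}
\gamma=\frac{\bar s}{1/\nu_{\SR}-c_\E(\sigma^*-\bar s)}+O(\delta^2),
\end{equation}
which is the exponent of the isotropic model with $\sigma=\bar s$ in the same dimension $d$.

Equation \eqref{main} settles which couplings give an anisotropic critical point. If $\sigma_{(1)}\ge\sigma^*$, then all $s_j=\sigma^*$. If $\sigma_{(1)}<\sigma^*$, the second entry of the minimum must exceed $\sigma_{(1)}$. Otherwise all the $s_j$ would equal that entry, forcing $\bar s=\sigma^*>\sigma_{(1)}$, a contradiction. So $s_1=\sigma_{(1)}$, and $s_d>s_1$ exactly when $\sigma_{(d)}>\sigma_{(1)}$.

Hence, near the SR point, \emph{scaling is anisotropic if and only if the slowest tails have $\sigma<\sigma^*$ and do not span the whole space}. No other feature of the angular dependence affects these exponents at first order. A similar ordering of subspaces governs operator-stable random walks \cite{MS}, which correspond to the Gaussian theory. Interactions replace the fixed threshold $2$ of that problem by the self-consistent one in Eq.~\eqref{main}.

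\subsection{The threshold values}

In the two-block model, suppose that only the first tail survives. Then $h_1=\delta_1>0$ and $h_2=(1-\lambda)\bar h$, so that $\bar h=d_1\delta_1/(d_1+\lambda d_2)$. The second tail becomes relevant when $\sigma_2<s_2$. The threshold is therefore
\begin{equation}\label{slope}
\sigma_2^*(\sigma_1)=\sigma^*+\kappa_1\delta_1,\qquad\kappa_1=\frac{d_1(\lambda-1)}{d_1+\lambda d_2},
\end{equation}
and $\sigma_1^*(\sigma_2)$ follows by exchanging the blocks. For $\lambda>1$, a tail that is irrelevant by itself can be made relevant by a tail in the other subspace. For $\lambda<1$, a relevant tail can be made irrelevant.

\subsection{The mixed regions}

For $\sigma_1<\sigma^*$ and $\sigma_2>\sigma_2^*(\sigma_1)$, Eqs.~\eqref{nuj}, \eqref{main} and \eqref{gamma1} give
\begin{align}
\theta&=1-(1+\kappa_1)\,\delta_1/\sigma^*,\label{theta}\\
\frac1{\nu_1}&=\frac1{\nu_{\SR}}-\Big(\frac{\lambda d_2-(d_1-d_1)}{\sigma^*\nu_{\SR}}+c_\E d_1\Big)\frac{\delta_1}{d_1+\lambda d_2},\label{nu1}
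\end{align}
that is, $1/\nu_1=[1-(\delta_1-\bar h)/\sigma^*]/\nu_{\SR}-c_\E\bar h$. In terms of the masses $y_i$ of the two tails, the flow reads
\begin{equation}\label{LV}
\dot y_i=y_i\big[\delta_i-(1-\lambda)y-\lambda d\,y_i/d_i\big].
\end{equation}
The fixed point has $y_2=0$. Its correction exponents are $\delta_1$ and $\sigma_2-\sigma_2^*(\sigma_1)$.

\subsection{The pure non analytic region}

When both exponents lie below their thresholds, $s_i=\sigma_i$ and $\bar h=(d_1\delta_1+d_2\delta_2)/d$. The fixed point of Eq.~\eqref{LV} is
\[
y_i=\frac{d_i}{\lambda d}\big[\delta_i+(\lambda-1)\bar h\big].
\]
Each $y_i$ vanishes on the corresponding threshold, so the exponents are continuous there. The stability matrix has trace $y_1(1+\lambda d_2/d_1)+y_2(1+\lambda d_1/d_2)$ and determinant $\lambda d^2y_1y_2/(d_1d_2)$. Both are positive, so the fixed point is stable. On the diagonal $\delta_1=\delta_2=\delta$ the correction exponents are $\delta$ and $\lambda\delta$.

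\section{The constant $\lambda$}

\subsection{The Ising model}

In $d=2$ we have $\Delta=1/8$, $c=1/2$ and $c_\E=0$. Reference \cite{BRRZ} gives $\beta=-\pi I$, where
\[
I=\int d^2x\,\frac{|1+\sqrt{1-x}|+|1-\sqrt{1-x}|}{2\,|x|^{4}\,|1-x|^{1/4}}
\]
runs over the complex plane and power divergences are dropped. The substitution $x=4\rho/(1+\rho)^2$ turns this into
\[
I=\frac1{16}\int_{|\rho|<1}d^2\rho\,\big(|\rho|^{-4}+|\rho|^{-3}\big)\,|1-\rho^2|^{3/2}.
\]
The inversion $\rho\to1/\rho$ maps the second term onto the first one integrated over $|\rho|>1$. Setting $t=\rho^2$, we reach a complex beta integral:
\[
I=\frac1{32}\int d^2t\,\frac{|1-t|^{3/2}}{|t|^{3}}=\frac\pi{32}\,\frac{\Gamma(-\frac12)\Gamma(\frac74)\Gamma(-\frac14)}{\Gamma(\frac32)\Gamma(-\frac34)\Gamma(\frac54)} .
\]
Thus $\beta=9\pi^4/[4\Gamma(\frac14)^4]=1.268404$, in agreement with the numerical value of Ref.~\cite{BRRZ}. We claim no priority for this isotropic integral; see Ref.~\cite{Zheng} for closed forms at higher order. From Eq.~\eqref{lambda},
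\begin{equation}
\lambda=\frac{7\,\Gamma(\frac14)^4}{72\pi^2},\qquad
\frac{1-\theta}{\delta_1}=\Big[\frac78+\frac{9\pi^2}{\Gamma(\frac14)^4}\Big]^{-1}.
\end{equation}
The last number is $0.719909$, which is the value of Ref.~\cite{Rong}.

In $d=3$ we use the bootstrap values $\Delta=0.518149$, $1/\nu_{\SR}=1.58737$ and $c=0.94653$ \cite{Boot}. Reference \cite{BRRZ} gives $\beta=12.26(3)$ and $2c_\E\beta=3.3(5)$. Then $\lambda=1.154(3)$, and the resulting slopes are listed in Table~\ref{tab}. Its second row describes the quantum LR Ising model in two space dimensions, with $z=\theta$. Its third row describes the SR quantum Ising model in two space dimensions coupled to baths with memory $|t|^{-1-\sigma_1}$, with $z=1/\theta$.

\begin{table}[t]
\caption{\label{tab}Slopes at the SR point for $N=1$, with the first block LR. The errors come from the inputs of Ref.~\cite{BRRZ}.}
\begin{ruledtabular}
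\begin{tabular}{ccccc}
$(d_1,d_2)$&$\lambda$&$\kappa_1$&$d\theta/d\sigma_1$&$d\nu_1^{-1}/d\sigma_1$\\\hline
$(1,1)$&1.70212&0.25984&0.71991&0.35995\\
$(2,1)$&1.154(3)&0.098(2)&0.559(1)&0.38(1)\\
$(1,2)$&1.154(3)&0.047(1)&0.533(1)&0.605(6)
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The large $N$ limit}

We extract $\beta$ from the isotropic Dyson equation, following the self-consistent method of Ref.~\cite{VPH}. Put $\mu=d/2$. The convolution inverse of $|x|^{-2\alpha}$ is $p(\alpha)|x|^{2\alpha-2d}$, where
\[
p(\alpha)=\frac{\Gamma(\alpha)\Gamma(d-\alpha)}{\pi^d\,\Gamma(\mu-\alpha)\Gamma(\alpha-\mu)}=p(d-\alpha).
\]
Let the coupling be $J|x|^{-d-\sigma}$ and the propagator $G=\mathcal A|x|^{\sigma-d}$. The auxiliary field propagator $D$ is the inverse of $NG^2/2$. At separated points $G^{-1}=-J|x|^{-d-\sigma}+DG$, which gives
\[
J\mathcal A=\frac2N\,p(\sigma)-p\Big(\frac{d-\sigma}2\Big)+O(N^{-2}).
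\]
The product $J\mathcal A$ is the tail amplitude for a unit normalized field. Near $\sigma^*$ it therefore equals $g^2=(\sigma^*-\sigma)/2\beta$.

Write $\eta=\eta_{\SR}$ and expand in $a=2-\sigma$:
\[
J\mathcal A\simeq\frac{\Gamma(\mu-1)\Gamma(\mu+1)}{2\pi^d}\big[a(1-ra)-\eta(1+r'a)\big],
\]
with
\begin{align*}
r&=\tfrac12\big[1+\mu^{-1}+(\mu-1)^{-1}\big],\\
r'&=\psi(d-2)+\psi(2-\mu)-\psi(\mu-2)-\psi(2).
\end{align*}
The slope at the zero $a\simeq\eta$ gives $1/2\beta$, and Eq.~\eqref{lambda} becomes
\[
c\lambda=1+\eta\Big[\frac1{2\mu-2}-\frac12-2r-r'\Big].
\]
The central charge at this order is \cite{Petkou}
\[
c=1-\eta\Big[\frac{\Psi}{\mu+1}+\frac{\mu^2+3\mu-2}{2\mu(\mu^2-1)}\Big],
\]
where $\Psi=\psi(3-\mu)+\psi(2\mu-1)-\psi(1)-\psi(\mu)$. Since $r'=\Psi-1+\frac1{2\mu-2}+\frac2{\mu-2}$, we obtain
\begin{equation}\label{largeN}
\lambda=1+\eta\Big[\frac2{2-\mu}-\frac{\mu}{2\mu-2}-\frac{1+\mu\Psi}{\mu+1}\Big]+O(N^{-2}).
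\end{equation}
In $d=3$, where $\eta=8/(3\pi^2N)$, this is $\lambda=1+4/(\pi^2N)$.

\section{The double expansion}

For $d=4-\varepsilon$, the interacting LR regions lie where $a_i=2-\sigma_i$ is of order $\varepsilon$. We can then follow the block model from the mean-field line to the SR point. We count $\varepsilon$, $a_i$, $w$ and $b=2-\bar s$ as first order, and write $O_4$ for terms of fourth order.

We take the interaction $u(\phi^2)^2/4!$ and the inverse propagator
\begin{equation}
P(q)=\sum_i\Big[q_i^2+v_i\,\frac{|q_i|^{\sigma_i}-q_i^2}{a_i}\Big],
\end{equation}
where $q_i$ is the momentum in block $i$ and $v_i\ge0$. The fraction tends to $-q_i^2\ln|q_i|$ as $a_i\to0$. The RG functions are thus power series in $u$ and $v_i$ with regular coefficients.

Let $\eta_i=O(u^2)$ be the loop contribution to the running of the $q_i^2$ term. Keeping $P$ normalized at $|q_i|=1$ gives
\begin{equation}\label{vflow}
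2-s_i=v_i+\eta_i,\qquad\dot v_i=v_i\,(s_i-\sigma_i).
\end{equation}
At the interacting fixed point $u$ is proportional to $w$. Hence $\eta_i=w^2F_i$ and
\[
\frac1\gamma=1-\frac{N+2}{2(N+8)}\,w+w^2F_0 ,
\]
where the $F$'s are power series in $w$ and $v_i$. The term linear in $w$ does not depend on $v_i$, because one and the same bubble renormalizes the mass and the vertex.

To third order we need only the linear terms of the $F$'s. As before, a term linear in the tails is rotation covariant. For the scalar $F_0$ it is proportional to $\sum_id_iv_i$. For the rank two tensor $F_i$ it is a combination of $\sum_jd_jv_j$ and $v_i$. Also $\sum_jd_jv_j=4b$ to first order, by Eq.~\eqref{vflow}.

It follows that all blocks with $v_i=0$ share one anomalous dimension $\eta_{\loc}$, and that $\eta_{\loc}$ and $\gamma$ depend only on $w$ and $b$ up to $O_4$. In general $2-s_i-\eta_{\loc}$ is a positive multiple of $v_i$. The stable solution of Eq.~\eqref{vflow} is therefore
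\begin{equation}\label{minrule}
s_i=\min\{\sigma_i,\,2-\eta_{\loc}(w,b)\}.
\end{equation}

\subsection{The local anomalous dimension}

Write $\eta_{\loc}=kw^2(1+k'w+fb)+O_4$. With no tails we must recover the SR series \cite{KSF}
\[
\eta_{\SR}=k\varepsilon^2\Big[1+\Big(\frac{6(3N+14)}{(N+8)^2}-\frac14\Big)\varepsilon\Big]+O(\varepsilon^4).
\]
In that case $w=\varepsilon-2k\varepsilon^2+\dots$ and $b$ is of second order. This fixes
\begin{equation}
k=\frac{N+2}{2(N+8)^2},\qquad k'=\frac{288+64N-N^2}{4(N+8)^2}.
\end{equation}

The coefficient $f$ needs a two-loop calculation on the line $w=0$, with $P=|q_1|^{2-a}+q_2^2$. To first order in $a$ we have $b=d_1a/4$ and $d=4-2b$. Let $I_2$ and $I_3$ be the coefficients of $\ln L$ in $\int G^2$ and $\int x_2^2\,G^3$, where $L$ is a length in the second block. The usual combinatorics gives
\[
w=\frac{N+8}6\,uI_2,\qquad\eta_{\loc}=\frac{N+2}{36\,d_2}\,u^2I_3,
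\]
so that $\eta_{\loc}=2kw^2I_3/(d_2I_2^2)$.

We use $1/P=\int_0^\infty dt\,e^{-tP}$ and expand $|q|^{2-a}=q^2-\frac a2q^2\ln q^2$. For the Gaussian weight $e^{-Tq^2}$ in $d_1$ dimensions,
\[
\langle q^2\ln q^2\rangle=\frac{d_1}{2T}(\psi_1-\ln T),\qquad\psi_1\equiv\psi\Big(1+\frac{d_1}2\Big).
\]
The bubble gives $I_2=2(4\pi)^{b-2}(1+b\psi_1)$. For the sunset, put $U=t_1t_2+t_2t_3+t_3t_1$ and $T_1=U/(t_2+t_3)$, with $T_2$ and $T_3$ defined cyclically. Then
\begin{multline*}
\frac1{d_2}\int x_2^2\,G^3=2(4\pi)^{2b-4}\int d^3t\;t_1t_2t_3\,U^{b-3}\\
\times\Big[1+b\sum_i\frac{t_i}{T_i}(\psi_1-\ln T_i)\Big].
\end{multline*}
Since $\sum_it_i/T_i=2$, the terms in $\psi_1$ cancel in the ratio. The remaining correction is $b\sum_i(t_i/T_i)\ln(\sqrt U/T_i)$, and its three terms contribute equally.

Set $(t_1,t_2,t_3)=\rho\,(t,x,1-x)$ and $\varrho=x(1-x)$. The integral over $\rho$ gives $2\ln L$, and we are left with
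\begin{align*}
\frac{I_3}{d_2I_2^2}&=\int_0^1\!dx\int_0^\infty\!\frac{t\varrho\,dt}{(t+\varrho)^3}\Big[1-\frac{3b}2\,\frac{t\ln(t+\varrho)}{t+\varrho}\Big]\\
&=\frac12-\frac{3b}2\Big(-\frac23+\frac{11}{18}\Big)=\frac12+\frac b{12}.
\end{align*}
Here we used $\int_0^1\ln\varrho\,dx=-2$ and $\int_0^\infty t^2(1+t)^{-4}\ln(1+t)\,dt=11/18$. Thus $f=1/6$, and
\begin{equation}\label{etaloc}
\boxed{\,\eta_{\loc}=kw^2\Big(1+k'w+\frac b6\Big)+O_4\,}
\end{equation}

Solving Eq.~\eqref{minrule} gives the whole threshold curve. With $w_0=4-d_2-2d_1/\sigma_1>0$,
\begin{multline}\label{curve}
\sigma_2^*(\sigma_1)=2-kw_0^2\Big[1+(k'-kd_2)\,w_0\\
+\frac{d_1(2-\sigma_1)}{24}\Big]+O_4 .
\end{multline}
In the mixed region $\theta=\sigma_1/\sigma_2^*(\sigma_1)$. For $d_2=1$ the second order term agrees with the frequency anomalous dimension of Ref.~\cite{Li}.

Comparing Eqs.~\eqref{main} and \eqref{minrule} shows that $1-\lambda=d\eta_{\loc}/db$ at the SR point, at fixed $d$. There $dw/db=-2+\varepsilon/2+\dots$, and we find
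\begin{multline}\label{lameps}
\lambda=1+\frac{2(N+2)}{(N+8)^2}\,\varepsilon\\
+\frac{2(N+2)(262+55N-2N^2)}{3(N+8)^4}\,\varepsilon^2+O(\varepsilon^3).
\end{multline}

This allows an independent test of Eq.~\eqref{lambda}, since Eq.~\eqref{lameps} was derived without the stress tensor. At large $N$ it reduces to $1+(2\varepsilon-\frac43\varepsilon^2)/N$. In Eq.~\eqref{largeN} we have $\eta=\frac{\varepsilon^2}{2N}(1-\frac\varepsilon4+\dots)$, while the bracket is $\frac4\varepsilon-\frac53+\dots$, and the two results coincide. For $N=1$ and $\varepsilon=1$, Eq.~\eqref{lameps} gives $1.17$, close to the value in Table~\ref{tab}.

\subsection{Effective dimension}

Because $\gamma$ depends only on $w$ and $b$, its coefficients can be read from two isotropic results. Put $A=(N+2)/(N+8)$ and $B=(N+2)(7N+20)/(N+8)^3$. The first result is the LR expansion \cite{FMN}
\[
\frac1\gamma=1-\frac A2w-\frac B4\,\sigma\big[\psi(1)-2\psi(\tfrac\sigma2)+\psi(\sigma)\big]w^2+O(w^3).
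\]
At $\sigma=2-b$, the factor multiplying $-Bw^2/4$ is $2+b+O(b^2)$. The second is the SR series \cite{KSF}
\begin{multline*}
\frac1{\nu_{\SR}}=2-A\varepsilon-\frac{(N+2)(13N+44)}{2(N+8)^3}\,\varepsilon^2\\
+\frac{(N+2)\,\varepsilon^3}{8(N+8)^5}\big[3N^3-452N^2-2672N-5312\\
+96\zeta(3)(N+8)(5N+22)\big]+O(\varepsilon^4).
\end{multline*}
It fixes the coefficient of $w^3$ once $1/[\nu_{\SR}(2-\eta_{\SR})]$ is expressed through $w=4-2d/(2-\eta_{\SR})$. In all four regions, for $w>0$, we obtain
\begin{equation}\label{gamma3}
\boxed{\,\frac1\gamma=1-\frac A2w-\frac B2\Big(1+\frac b2\Big)w^2+Cw^3+O_4\,}
\end{equation}
with
\begin{multline*}
C=\frac{N+2}{4(N+8)^5}\big[N^3-156N^2-816N-1216\\
+24\zeta(3)(N+8)(5N+22)\big].
\end{multline*}
The correlation length exponents follow from Eq.~\eqref{nuj}.

The effective dimension relation of Ref.~\cite{DTR} identifies $\nu_1$ with the exponent of an isotropic model with decay $\sigma_1$ in dimension $d_1+\theta d_2$. That model has the correct $w$, but it has $b=2-\sigma_1$. The relation is therefore exact through second order, and at third order it misses $1/\gamma$ by $\frac B4(\sigma_1-\bar s)w^2$. The isotropic model with decay $\bar s$ in the original dimension $d$ has both $w$ and $b$ correct. It reproduces $\gamma$ through third order here, and through first order in $\delta$ at fixed $d$ by Eq.~\eqref{gamma1}.

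\subsection{Two dimensions and $N\ge3$}

In this case the SR model has no transition, but the fixed point for small $a_i$ lies at small temperature $t$. At one loop in the nonlinear sigma model, each stiffness decreases at the relative rate $(N-2)t$, and $2\gamma_\phi=(N-1)t$ \cite{BZ}. A tail increases its own stiffness at the relative rate $v_i$. Hence $2-s_i=v_i+t$.

The temperature is inversely proportional to the geometric mean of the two stiffnesses. It is stationary when $(v_1+v_2)/2=(N-2)t$, which gives $\eta_{\loc}=t=b/(N-1)$. Equation \eqref{main} thus holds with $\sigma^*=2$ and
\begin{equation}
\lambda=\frac{N-2}{N-1},
\end{equation}
in agreement with the limit $d\to2$ of Eq.~\eqref{largeN}. Here $\lambda<1$, so the thresholds leave the SR point in the direction opposite to the Ising case. For the quantum rotor chain, $z=1-(2-\sigma)(N-2)/(2N-3)$ to first order.

\section{Conclusions}

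Near the SR point, the leading critical exponents of a spin system with arbitrary ferromagnetic power law tails are fixed by the list $\sigma_{(j)}$ and by isotropic data. The threshold in each direction depends on the other directions only through the mean exponent $\bar s$, with the universal coefficient $\lambda-1$. For the model of Ref.~\cite{DTR} this gives the slopes of both boundary curves, and the exponents on either side of them, without any truncation of the effective action. Near four dimensions the curves and the exponents are now known to third order over the whole interacting range.

These are perturbative results under the premises stated above. The analysis of the leading flow is exact, but it is not a mathematical construction of the lattice critical point. In $d=2$ and $d=3$ the formulas are controlled only near the SR point, and the series near $d=4$ should be regarded as asymptotic. We have not treated $N=2$ in $d=2$, where additional marginal operators violate premise (ii). Couplings that change sign, such as dipolar ones, are also excluded, since positivity was used in solving the flow.

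The relation between the two-block thresholds and $\lambda$ offers a test of Sak's scenario. It predicts that in the planar Ising model a tail with $\sigma_2$ slightly above $7/4$ becomes relevant once a tail with $7/4-\sigma_1>(\sigma_2-7/4)/0.25984$ is added along the other axis. It would be interesting to look for this effect in simulations.

\end{document}
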